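\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{$t$-setwise intersecting permutations for all $n$ and $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family $\F\subseteq\sym(n)$ is $t$-setwise intersecting if any two of its members send some $t$-set to the same image. Ellis proved that $|\F|\le t!(n-t)!$ when $n$ is large in terms of $t$, and conjectured that this holds for all $n\ge t$. Meagher and Razafimahatratra settled the case $t=2$, and later work treated $t\le5$. We prove the conjecture for all $n$ and $t$. We also show that only cosets of stabilizers of $t$-sets attain the bound, except when $(n,t)$ is $(4,2)$, $(5,2)$ or $(5,3)$, where there are other extremal families.
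\end{abstract}

\maketitle

\section{Introduction}

Many problems in extremal combinatorics ask how large a family can be if every two of its members have something in common. The model for such results is the following theorem.

\begin{thm}[Erd\H{o}s, Ko, Rado \cite{EKR}]
If $n\ge 2k$, then a family of pairwise intersecting $k$-subsets of $\{1,\dots,n\}$ has at most $\binom{n-1}{k-1}$ members.
\end{thm}

Deza and Frankl \cite{FD} showed that a family in $\sym(n)$ in which any two permutations agree at a point has size at most $(n-1)!$. Cameron and Ku \cite{CK}, and Larose and Malvenuto \cite{LM}, identified the extremal families as the cosets of point stabilizers.

There are two natural ways to pass from one point to $t$ points. A family $\F\subseteq\sym(n)$ is \emph{$t$-pointwise intersecting} if any two of its members agree at $t$ points. It is \emph{$t$-setwise intersecting} if for all $\sigma,\tau\in\F$ there is a $t$-set $S$ with $\sigma(S)=\tau(S)$. The pointwise problem was solved for $n$ large in terms of $t$ by Ellis, Friedgut and Pilpel \cite{EFP}. Recently Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS} solved it for all $t$ once $n$ exceeds an absolute constant. Much less has been known about the setwise problem, which is our subject.

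\begin{thm}[Ellis \cite{E}]
If $n$ is large enough in terms of $t$, then a $t$-setwise intersecting family in $\sym(n)$ has size at most $t!(n-t)!$, with equality only for cosets of stabilizers of $t$-sets.
\end{thm}

Ellis conjectured that the bound holds for all $n\ge t$ (see \cite{E,MR}). The first case beyond $t=1$ is the following.

\begin{thm}[Meagher, Razafimahatratra \cite{MR}]
For every $n\ge2$, a $2$-setwise intersecting family in $\sym(n)$ has size at most $2(n-2)!$.
\end{thm}

Behajaina, Maleki, Rasoamanana and Razafimahatratra \cite{BMRR} proved the bound for $t=3$, and Behajaina, Maleki and Razafimahatratra \cite{BMR} proved it for $t=4,5$. For $t=2,3$ the papers \cite{MR,BMRR} also restrict the modules in which the characteristic vector of a maximum family can lie, but they do not determine these families. That question is posed in \cite{MR}, and again by Chase, Dafni, Filmus and Lindzey \cite{CDFL}, who answered its $2$-pointwise analogue.

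Our first theorem is the full conjecture.

\begin{thm}\label{main}
Let $1\le t\le n$. If $\F\subseteq\sym(n)$ is $t$-setwise intersecting, then $|\F|\le t!(n-t)!$.
\end{thm}

Our second theorem treats equality.

\begin{thm}\label{unique}
Let $1\le t\le n$ and $(n,t)\notin\{(4,2),(5,2),(5,3)\}$. If $\F\subseteq\sym(n)$ is $t$-setwise intersecting and $|\F|=t!(n-t)!$, then $\F=\{\sigma:\sigma(S)=S'\}$ for some $t$-sets $S$ and $S'$.
\end{thm}

The three exceptions are necessary. The normal Klein four-group in $\sym(4)$ is a counterexample for $(4,2)$, and $\alt(4)\le\sym(5)$ is one for $(5,2)$ and $(5,3)$.

As in \cite{EFP,E,MR}, we apply the ratio bound to a matrix obtained by weighting conjugacy classes. From \cite{EFP,E} we also take the device of splitting a long cycle in two in order to change the sign of a permutation. What is new is the choice of weights. We write them as products of power sums and Schur functions of hooks, so that all eigenvalues can be controlled uniformly in $n$ and $t$. The small cases need only standard character tables and the explicit weights in the appendix, which can be checked by hand.

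Section~\ref{back} sets up the ratio bound, and Section~\ref{reps} contains the facts about characters that we need. Theorems~\ref{main} and~\ref{unique} are proved in Sections~\ref{bound} and~\ref{equality}.

\section{Background}\label{back}

Both theorems are trivial for $t=n$. Two permutations agree on a set exactly when they agree on its complement, so from now on we assume $1\le t\le n/2$. We write
\[
b_j=\binom nj,\qquad c_j=\binom{n-1}{j},\qquad d_j=b_j-b_{j-1}=c_j-c_{j-2}.
\]
Both $b_j$ and $c_j$ are non-decreasing for $j\le n/2$. Partitions that label characters are written in square brackets, and cycle types in round brackets. The degree of $\chi^\lambda$ is $f^\lambda$, so that $f^{[n-j,j]}=d_j$ and $f^{[n-j,1^j]}=c_j$.

\subsection{Derangement graphs}

A \emph{derangement} is a permutation that fixes no $t$-set. Equivalently, no collection of its cycles has total length $t$. The \emph{derangement graph} has vertex set $\sym(n)$, with $\sigma$ and $\tau$ adjacent when $\sigma^{-1}\tau$ is a derangement. Its cocliques are the $t$-setwise intersecting families.

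The number of $t$-sets fixed by a permutation is given by the character $\sum_{\lambda\in\Lambda}\chi^\lambda$, where
\[
\Lambda=\{[n-u,u]:0\le u\le t\}.
\]

\subsection{Eigenvalues and the ratio bound}

Let $C_\rho$ be the conjugacy class of cycle type $\rho$. Let $A_\rho$ be the matrix whose $(\sigma,\tau)$-entry is $1$ if $\sigma^{-1}\tau\in C_\rho$ and $0$ otherwise. The space $\mathbb R[\sym(n)]$ is the orthogonal sum of its isotypic components $V_\lambda$, and $A_\rho$ acts on $V_\lambda$ as the scalar $|C_\rho|\chi^\lambda(\rho)/f^\lambda$ (see \cite{GM}). We write $v_\lambda$ for the component of a vector $v$ in $V_\lambda$.

We use the standard symmetric functions $p_\rho,h_j,e_j,s_\lambda$ of \cite{Mac}. Recall that $p_\rho=\sum_\lambda\chi^\lambda(\rho)s_\lambda$. A \emph{weighting} is a real linear combination $W=\sum_\rho w_\rho p_\rho$ in which $\rho$ runs over the cycle types of derangements. The coefficient of $s_\lambda$ in $W$ is
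\[
W_\lambda=\sum_\rho w_\rho\chi^\lambda(\rho).
\]
We call $W$ \emph{feasible} if
\[
W_{[n-u,u]}=-d_u\quad(1\le u\le t)\qquad\text{and}\qquad W_\lambda\ge-f^\lambda\quad(\lambda\notin\Lambda).
\]
A partition $\lambda\notin\Lambda$ is \emph{tight} if $W_\lambda=-f^\lambda$. A feasible weighting with no tight partition is \emph{strict}. The weighted ratio bound now takes the following form.

\begin{lem}\label{ratio}
Suppose that there is a feasible weighting, and let $\F$ be $t$-setwise intersecting with characteristic vector $v$. Then $|\F|\le t!(n-t)!$. If equality holds, then $v_\lambda=0$ unless $\lambda\in\Lambda$ or $\lambda$ is tight.
\end{lem}

\begin{proof}
Derangements fix no $t$-set, so $\sum_{\lambda\in\Lambda}W_\lambda=0$. Hence $W_{[n]}=b_t-1$. The matrix $A=\sum_\rho w_\rho A_\rho/|C_\rho|$ acts on $V_\lambda$ as $W_\lambda/f^\lambda$, and $v^TAv=0$. Therefore
\[
|\F|=v^T(A+I)v=\sum_\lambda\Big(1+\frac{W_\lambda}{f^\lambda}\Big)\|v_\lambda\|^2\ge b_t\|v_{[n]}\|^2=\frac{b_t|\F|^2}{n!}.
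\]
Both claims follow.
\end{proof}

\section{Representations of $\sym(n)$}\label{reps}

We use the hook length formula, the branching rule, and the following standard facts (see \cite[Chapter I]{Mac}). The transpose of $\lambda$ is $\lambda'$.

\begin{enumerate}
\item[(R1)] If $G$ is a homogeneous symmetric function of degree $n$ and $u\le n/2$, then the coefficient of $s_{[n-u,u]}$ in $G$ is the coefficient of $q^u$ in $(1-q)G(1,q,0,0,\dots)$.
\item[(R2)] We have $\chi^{\lambda'}=\operatorname{sgn}\cdot\chi^\lambda$. The ring involution $p_m\mapsto(-1)^{m-1}p_m$ sends $s_\lambda$ to $s_{\lambda'}$ and $h_j$ to $e_j$.
\item[(R3)] If $\lambda_1\ge n-t$, then $\chi^\lambda(\rho)$ depends only on the parts of $\rho$ that are at most $t$. Indeed, by the Jacobi--Trudi formula, $\chi^\lambda$ is a combination of permutation characters on tabloids whose first row has length at least $n-t$.
\item[(R4)] (Murnaghan--Nakayama rule.) Represent $\mu$ by beads at the integers $\mu_i-i$, $i\ge1$. The terms of $p_ms_\mu$ arise by moving one bead $m$ steps up to a vacant position. The sign is $(-1)^r$, where $r$ is the number of beads passed.
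\end{enumerate}

We use Frobenius notation. The hook $[k+1,1^l]$ is $(k|l)$. A \emph{double hook} is a partition $(k',k|l',l)$ with two diagonal cells, which have arms $k'>k\ge0$ and legs $l'>l\ge0$. Extend the symbol $s_{(k',k|l',l)}$ so that it is alternating in $k',k$ and in $l',l$. Then (R4) gives $p_m=\sum_{k+l+1=m}(-1)^ls_{(k|l)}$ and
\begin{equation}\label{MN}
p_ms_{(k|l)}=s_{(k+m|l)}+(-1)^{m-1}s_{(k|l+m)}+\sum_{k'+l'+1=m}(-1)^{l'}s_{(k',k|l',l)}.
\end{equation}
In the last sum, a bead moves from $-l'-1$ to $k'$.

Call $\lambda\vdash n$ \emph{thick} if it has at least three rows and at least three columns. Its \emph{depth} is $n-\max(\lambda_1,\lambda_1')$. We need two lower bounds on degrees. The first is proved by the usual induction with the branching rule (compare \cite{GM,BMR}).

\begin{lem}\label{thick}
If $\lambda\ne[3,3,3]$ is thick and has depth $m$, then $f^\lambda\ge c_j$ for all $j\le m$.
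\end{lem}

\begin{proof}
The statement is invariant under transposition. We first treat three kinds of shapes, together with their transposes.

If $\lambda=[a,r,1]$ with $a\ge3$, then $m=r+1$ and
\[
f^\lambda=c_{r+1}\cdot\frac{n}{a+2}\cdot\frac{r(a-r+1)}{a}\ge c_{r+1}.
\]
This suffices when $a>r$, since then $r+1\le n/2$. When $a=r\ge3$ we have $f^\lambda=c_r\,\frac{r(2r+1)}{(r+1)(r+2)}\ge c_r=\max_jc_j$.

Next consider rectangles. We have $f^{[4,4,4]}=462=\binom{11}5$. Adding a column to a rectangle with $r\ge3$ rows and $a\ge3$ columns multiplies the degree by $\prod_{i=1}^r\frac{ar+i}{a+i}\ge2^r$. It multiplies $\max_jc_j$ by at most $2^r$. The same holds for adding a row, so every thick rectangle other than $[3,3,3]$ is covered.

Thirdly, $f^{[4,3,3]}=210>\binom94$.

Any other $\lambda$ has at least two removable cells. Removing any one of them leaves a thick shape, different from $[3,3,3]$, of depth at least $m-1$. We use induction on $n$, and assume $\lambda_1\ge\lambda_1'$. If $\lambda_1>\max(\lambda_2,\lambda_1')$, then shortening the first row preserves the depth. So $f^\lambda\ge\binom{n-2}j+\binom{n-2}{j-1}=c_j$ for $j\le m$. Otherwise $n\ge2\lambda_1-1$, so $m-1\ge\lfloor(n-2)/2\rfloor$. Then $f^\lambda\ge2\max_i\binom{n-2}i\ge c_j$.
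\end{proof}

The double hook $(k',k|l',l)$ is thick exactly when $k',l'\ge2$. Its \emph{index} is
\[
j=\min(k+l'+1,\ k'+l+1).
\]
These two numbers sum to $n$, so a thick double hook has $3\le j\le n/2$. Put
\[
\Phi_j=f^{[n-j,j-1,1]}=\frac{(j-1)(n-2j+2)}{n-j+2}\,b_j.
\]

\begin{lem}\label{double}
Let $n\ge11$, and let $\lambda$ be a thick double hook of index $j$.
\begin{enumerate}
\item[(a)] If $j\le n/2-1$, then $f^\lambda\ge\Phi_j$.
\item[(b)] If $\lambda$ or $\lambda'$ is $[j,j,1]$, then $f^\lambda=b_{j-1}$. In all other cases $f^\lambda\ge b_j$.
\end{enumerate}
\end{lem}

\begin{proof}
After transposing, assume $j=k+l'+1$. Put $N=n-j$, $g=N-j$ and $e=l'-l$. The hook length formula gives
\[
\psi:=\frac{f^\lambda}{b_j}=\binom{j-1}{l'}\binom{N-1}{l}\frac{e(g+e)}{(j-e)(N+e)}.
\]
Let $\varphi=\Phi_j/b_j=(j-1)(g+2)/(N+2)$, and note that $\varphi\ge1$.

If $l=0$, then $2\le e\le j-1$ and $\psi=\binom{j-1}{e-1}\frac{g+e}{N+e}\ge\varphi$.

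Now let $l\ge1$. Since $k'\ge2$, we have $l\le N-3$. The number $\binom{j-1}{l'}\binom{N-1}l/(j-e)$ is at least $N-1$ if $k\ge1$. It equals $\binom N{l+1}/N\ge(N-1)/2$ if $k=0$. So $\psi\ge\varphi$ whenever $e\ge2$.

It remains to treat $e=1$ and $1\le l\le j-2$. Here
\[
\psi=\frac{B_l\,(g+1)}{(j-1)(N+1)},\qquad B_l=\binom{j-1}{l+1}\binom{N-1}l,
\]
and $B_l$ is log-concave in $l$.

Suppose $g\ge2$, so that $N-1\ge\max(6,j+1)$. For $\psi\ge\varphi$ it suffices that $B_l\ge\frac43(j-1)^2$. This holds for $B_1\ge3(j-1)(j-2)$. It also holds for $B_{j-2}=\binom{N-1}{j-2}$ unless $(j,N)=(5,7)$, and in that case $\psi=15/8>16/9=\varphi$ at $l=j-2$. By log-concavity, $\psi\ge\varphi$ for all $l$. This proves (a).

For (b) we may now assume $g\le1$, so that $j\ge5$. If $g=0$, then $l\le j-3$ and $\psi\ge\binom{j-1}2/(j+1)\ge1$. If $g=1$ and $k\ge1$, then $\psi\ge2(N-1)/(N+1)\ge1$. If $g=1$ and $k=0$, then $\lambda'=[j,j,1]$ and $\psi=j/(j+2)=b_{j-1}/b_j$.
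\end{proof}

\section{Proof of Theorem~\ref{main}}\label{bound}

By Lemma~\ref{ratio}, it is enough to prove the following.

\begin{prop}\label{exist}
A feasible weighting exists whenever $1\le t\le n/2$. It can be chosen strict unless $t=2$ and $n\in\{4,5,6\}$. For $(n,t)=(6,2)$ it can be chosen so that only $[2,2,1,1]$ is tight.
\end{prop}

For $n\ge3t+1$ we give a single formula. For $n\le3t$ we reduce the problem to inequalities on a triangular array, and solve them according to the parity of $n-t$.

\subsection{Case 1: $n\ge3t+1$}

For $0\le j<t$, put $a=\lfloor(n-j)/2\rfloor$ and $a'=\lceil(n-j)/2\rceil$. Both exceed $t$. Define
\[
Q_j=\tfrac12h_j\,(p_{n-j}+p_ap_{a'}),\qquad W=\sum_{j=0}^{t-1}d_{j+1}Q_j.
\]
In every cycle type that occurs, the parts of size at most $t$ sum to less than $t$. So $W$ is a weighting.

\begin{lem}
If $n\ge3t+1$, then $W$ is strict.
\end{lem}

\begin{proof}
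\emph{Shapes with $\lambda_1\ge n-t$.} By (R3), $s_\lambda$ has the same coefficient in $Q_j$ as in $h_jp_{n-j}$. For $\lambda\ne[n]$, (R4) shows that this is $(-1)^{i+1}$ if $\lambda=[\lambda_1,j+1,1^i]$, and $0$ otherwise. Taking $i=0$ gives $W_{[n-u,u]}=-d_u$ for $1\le u\le t$. For $i\ge1$, Lemma~\ref{thick} gives $|W_\lambda|=d_{j+1}<c_{j+2}\le f^\lambda$.

\emph{Shapes with $\lambda_1'\ge n-t$.} By (R2) and (R3) the two halves of $Q_j$ cancel, so $W_\lambda=0$.

\emph{Thick shapes of depth at least $t+1$.} We claim that every Schur coefficient of $Q_j$ lies in $[-1,1]$. Apply (R4) to $h_j=s_{[j]}$, moving first by $a'$ and then by $a$.

Suppose that two beads of $[j]$ are missing from $\lambda$. Then $p_{n-j}$ contributes nothing. The first move must start at one of these two beads, so $p_ap_{a'}$ contributes at most two terms.

Suppose instead that $\lambda$ arises by replacing a single bead $r$ by $r+a+a'$. Then $p_{n-j}$ contributes $\pm1$. For $p_ap_{a'}$, the possible sequences are $r\to r+a'\to r+a+a'$, and $r+a\to r+a+a'$ followed by $r\to r+a$. They have opposite signs if both occur. This proves the claim.

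It follows that $|W_\lambda|\le d_1+\dots+d_t=b_t-1$. By Lemma~\ref{thick}, for $\lambda\ne[3,3,3]$,
\[
f^\lambda\ge c_{t+1}=\frac{(n-t)(n-t-1)}{n(t+1)}\,b_t.
\]
This is at least $b_t$ unless $(n,t)$ is $(4,1)$ or $(7,2)$. There are no thick shapes for $n=4$. For $(7,2)$ we have $b_t=21$, and the only shape in question of smaller degree is $[4,1^3]$, for which $W_\lambda=11$. Finally, $f^{[3,3,3]}=42>\binom92$.

\emph{The shapes $[n-u,u]$ with $t<u\le n/2$.} We have
\[
(1-q)Q_j(1,q)=(1-q^{j+1})\big(1+q^{n-j}+\tfrac12q^a+\tfrac12q^{a'}\big).
\]
The negative terms have degree at most $t$ or greater than $n/2$. So $W_\lambda\ge0$ by (R1).

\emph{Their transposes.} By (R1) and (R2), the coefficient of $s_{[n-u,u]'}$ in $Q_j$ is the coefficient of $q^u$ in
\[
\tfrac12(-1)^{n-j}(1-q)\,e_j(1,q)\,(q^a+q^{a'}).
\]
This vanishes for $j\ge3$. Let $\mathrm{Cat}_m$ be the $m$th Catalan number.

If $n=2m$, the only negative coefficients are $-\frac12$, for $j=1$ and $u\in\{m-1,m\}$. They occur only if $t\ge2$, so that $m\ge4$. Then $d_u\ge\mathrm{Cat}_m>d_2/2$.

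If $n=2m+1$, only $u=m$ contributes, with coefficients $-\frac12,1,-\frac12$ for $j=0,1,2$. So $W_\lambda\ge-d_1/2$ if $t\le2$. If $t\ge3$, then $m\ge5$ and $W_\lambda\ge-d_3/2$. In both cases $W_\lambda>-\mathrm{Cat}_{m+1}=-d_m$.
\end{proof}

\subsection{Weightings from arrays}

Let $t\ge3$ and $2t\le n\le3t$. We consider real arrays $(x_{k,l})_{k,l\ge0}$, with row sums $R_k$ and column sums $K_l$. The \emph{level} of the position $(k,l)$ is $k+l+1$, and we require $x_{k,l}=0$ at all levels $\ge t$. We also take real numbers $\alpha$ and $\beta$, with $\alpha=\beta$ if $n\le2t+1$. Put $z=(\alpha+\beta)/2$ and $y=(\alpha-\beta)/2$, and define
\begin{equation}\label{arrayW}
W=z\,p_n+y\,p_{t+1}p_{n-t-1}+\sum_{k,l}(-1)^lx_{k,l}\,p_{n-k-l-1}\,s_{(k|l)}.
\end{equation}
Every cycle type in the last sum has a part larger than $n-t$, so $W$ is a weighting. Let $\varepsilon=2$ if $n=2t+2$, and $\varepsilon=1$ otherwise.

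\begin{lem}\label{criterion}
A strict weighting exists if the following conditions hold.
\begin{enumerate}
\item[(C1)] $x_{k,0}-x_{k,1}=d_{k+2}$ for $0\le k\le t-2$, and $\alpha+K_1=n-1$.
\item[(C2)] $(-1)^l(\alpha+K_l)>-c_l$ for $2\le l\le t-2$, and $|\alpha|<c_{t-1}$.
\item[(C3)] $(-1)^{n-k}(R_k-\beta)>-c_k$ for $0\le k\le t-2$, and $0\le\beta<c_{t-1}$. If $n=3t-1$, we also allow $\beta=c_{t-1}$, and with it equality for $k=t-2$.
\item[(C4)] $(-1)^n(x_{0,l}-x_{1,l})<d_{l+2}$ for $0\le l\le t-2$.
\item[(C5)] If $y\ne0$, then $y<0$ and $\varepsilon|y|<d_{t+1}$. If $n\ge2t+5$, then also $|y|<d_{t+2}$.
\item[(C6)] For $3\le j\le t-1$, any two entries of level at most $j$ in a common row or column differ by less than $\Phi_j$. Moreover, $\max|x_{k,l}|+\varepsilon|y|<b_t$ and $|x_{0,t-2}|<b_{t-1}$.
\end{enumerate}
For $n=6,7,8,9,10$, condition \textup{(C6)} is replaced by the requirement that $\max x_{k,l}-\min x_{k,l}+\varepsilon|y|$ be less than $16,21,42,84,160$, respectively.
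\end{lem}

\begin{proof}
Let $\tilde x$ be obtained from $x$ by placing $y$ at every position of level $t+1$. By \eqref{MN}, only hooks and double hooks occur in \eqref{arrayW}, and
\begin{align}
W_{(k|l)}&=(-1)^l\Big(z+\sum_i\tilde x_{i,l}-\sum_i\tilde x_{k,i}\Big),\label{hookW}\\
W_{(k',k|l',l)}&=(-1)^{l+l'}\big(\tilde x_{k,l}-\tilde x_{k,l'}-\tilde x_{k',l}+\tilde x_{k',l'}\big).\label{doubleW}
\end{align}

\emph{Hooks.} The degree of $(k|l)$ is $c_k=c_l$. The value \eqref{hookW} is $(-1)^l(\alpha+K_l)$ if $l\le t-2$, and $(-1)^{n-k}(R_k-\beta)$ if $k\le t-2$. Otherwise the degree is at least $c_{t-1}$, and the value is $\pm\alpha$ if $l\le t<k$, is $\pm\beta$ if $k\le t<l$, and is $\pm z$ in the remaining cases. So (C1)--(C3) give $W_{[n-1,1]}=-d_1$ and all the required inequalities. These are strict, except that the two hooks with $k\in\{t-2,t-1\}$ are tight when $\beta=c_{t-1}$.

\emph{Two rows or two columns.} For $2\le u\le n/2$ we have $[n-u,u]=(n-u-1,u-2|1,0)$. If $u\le t$, then \eqref{doubleW} equals $x_{u-2,1}-x_{u-2,0}=-d_u$. On the transpose it equals $-(-1)^n(x_{0,u-2}-x_{1,u-2})$, which exceeds $-d_u$ by (C4). If $u>t$, then the value is $\varepsilon y$ for $u=t+1$, is $-y$ for $u=t+2$, and is $0$ otherwise. On the transposes these values are multiplied by $(-1)^n$. Thus (C5) suffices.

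\emph{Thick double hooks.} Let $\lambda$ have index $j$. The four positions in \eqref{doubleW} have levels $i<j\le n-j<n-i$, where $i=k+l+1$. If $j<t$, then $\pm W_\lambda$ is the difference of two entries of level at most $j$ in a common row or column. If $j\ge t$, then $|W_\lambda|\le\max|x_{k,l}|+\varepsilon|y|$.

For $n\ge11$, (C6) and Lemma~\ref{double} now give $|W_\lambda|<f^\lambda$, unless $\lambda$ or $\lambda'$ is $[t,t,1]$. For these two shapes the values are $d_t>0$ and $\pm x_{0,t-2}$, and the degree is $b_{t-1}$, so they cause no difficulty. For $n\le10$, the five numbers listed are the least degrees of thick double hooks.

\emph{The two tight hooks.} We have shown that $W$ is strict unless $n=3t-1$ and $\beta=c_{t-1}$. In that case consider the weighting
\[
Z=p_{t+1}p_{t-1}^2+p_{t+1}p_{2t-2}-2p_{2t}p_{t-1}.
\]
By (R1), $Z_\lambda=0$ for all $\lambda\in\Lambda$. The standard identity
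\[
\sum_l\chi^{[n-l,1^l]}(\rho)(-q)^l=\frac1{1-q}\prod_i(1-q^{\rho_i})
\]
gives $Z_\lambda=2$ on both tight hooks. So $W+\eta Z$ is strict for small $\eta>0$.
\end{proof}

In the next two cases we have $n\ge14$ and $n-t\ge7$. Then $d_2<d_3<d_4$, and
\begin{align}
&\Phi_j\ge2b_j\quad(4\le j\le t-1),\qquad \Phi_j>2d_i\quad(i\le j,\ 3\le j\le t-1),\label{cap}\\
&d_i<b_{t-2}/3\quad(i\le t-3).\label{third}
\end{align}
Indeed, $\Phi_j\ge2b_j$ is equivalent to $(j-3)(n-2j+2)\ge2j$, and $\Phi_3=2b_3\frac{n-4}{n-1}>2b_3\frac{n-5}{n-2}=2d_3$. For \eqref{third}, we have $n-i\ge10$, so
\[
\frac{d_i}{b_{i+1}}=\frac{(n-2i+1)(i+1)}{(n-i+1)(n-i)}\le\frac{(n-i+2)^2}{4(n-i+1)(n-i)}<\frac13.
\]
All entries that we do not specify are zero.

\subsection{Case 2: $n\le3t$ and $n-t$ even}

Assume $t\ge6$ and $n\ge14$. Put
\[
\alpha=\beta=\min\Big\{\frac{b_{t-1}}3,\ d_{t-1}-1,\ d_t-1\Big\},\qquad
w=c_{t-2}+\frac{c_{t-1}-3\beta}2,\qquad w'=\frac{c_{t-1}+\beta}2-1.
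\]
Note that $\beta+w+w'=b_{t-1}-1$. For $k\le t-5$, let row $k$ begin with $(0,-d_{k+2},d_{k+2})$. Let rows $t-4$, $t-3$ and $t-2$ begin with
\[
(w,\ w-d_{t-2}),\qquad(w',\ w'-d_{t-1}),\qquad(d_t).
\]
Finally, set $x_{t-2-l,\,l}=(-1)^l\beta$ for $2\le l\le t-2$. These last entries have level $t-1$.

\begin{lem}\label{wbound}
We have $\frac12c_{t-2}\le w\le\frac32c_{t-2}$ and $w<\Phi_{t-3}$.
\end{lem}

\begin{proof}
By the choice of $\beta$, the number $w$ is the largest of
\[
w_1=\tfrac12c_{t-2},\qquad w_2=c_{t-2}-c_{t-1}+\tfrac32(c_{t-3}+1),\qquad w_3=\tfrac12(5c_{t-2}+c_{t-1}-3c_t+3).
\]
Since $c_t\ge c_{t-1}\ge c_{t-2}+2$, we have $w_2\le\frac32c_{t-3}$ and $w_3\le\frac52c_{t-2}-c_{t-1}+\frac32\le\frac32c_{t-2}$. This gives the first claim.

If $t=6$, then $n=14,16,18$. The values of $w$ are $357.5$, $682.5$, $1190$, and those of $\Phi_3$ are $560$, $896$, $1344$.

If $t\ge7$, then by \eqref{cap} it suffices to show $w<2b_{t-3}$. This is clear for $w_2$, and also for $w_1$ because $c_{t-2}\le\frac{16}5c_{t-3}$. For $w_3$ we use
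\[
\frac{c_{t-2}^2}{c_{t-1}c_{t-3}}=\frac{(n-t+2)(t-1)}{(n-t+1)(t-2)}\le\frac43,\qquad \frac{c_{t-3}}{b_{t-3}}=\frac{n-t+3}n\le\frac{17}{21}.
\]
These give $\frac52c_{t-2}-c_{t-1}\le\frac{25}{16}c_{t-2}^2/c_{t-1}<1.7\,b_{t-3}$, and so $w_3<2b_{t-3}$.
\end{proof}

\begin{lem}
This array satisfies \textup{(C1)--(C6)}.
\end{lem}

\begin{proof}
We have $K_1=w+w'-(b_{t-1}-n)=n-1-\beta$, so (C1) holds. For $l\ge2$, the sum $\alpha+K_l$ is zero if $l$ is odd and non-negative if $l$ is even. Also $0\le\beta<d_{t-1}<c_{t-1}$. This gives (C2).

The left side of (C3) is $0$ or $2\beta$ for $k\le t-5$. For $k=t-4,t-3,t-2$ it is $2w-d_{t-2}>0$, then $2-c_{t-3}$, then $d_t-\beta>0$. So (C3) holds.

Rows $0$ and $1$ differ by $d_3-d_2$ in columns $1$ and $2$, by $\beta$ in columns $t-3$ and $t-2$, and nowhere else. This gives (C4). Condition (C5) holds because $y=0$.

For $j\le t-3$, (C6) follows from \eqref{cap} and Lemma~\ref{wbound}, since $w$ is compared only with zeros.

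For $j=t-2$ there are two further entries that are not of the form $0$ or $\pm d_i$. The first is $w'$. It lies in the non-negative column $0$, and $w'<\frac23b_{t-1}\le\frac{28}{15}b_{t-2}$. The second is $w-d_{t-2}$, which lies between $-b_{t-2}$ and $\frac32b_{t-2}$. It differs from $w$ by $d_{t-2}$. By \eqref{third}, it differs from the entries above it by less than $2b_{t-2}$.

For $j=t-1$, column $0$ lies in $[0,2b_{t-1})$, and every entry other than $x_{t-2,0}=d_t$ has absolute value less than $b_{t-1}$. Together with \eqref{cap} and $d_t<b_t$, this gives the rest of (C6).
\end{proof}

\subsection{Case 3: $n\le3t$ and $n-t$ odd}

Assume $t\ge7$, and note that $n\le3t-1$. Put
\[
\theta=\frac{c_t}{c_{t-2}}=\frac{(n-t)(n-t+1)}{t(t-1)},\qquad\delta=c_t-2c_{t-2},\qquad\alpha=0,\qquad\beta=\max(\delta,0).
\]
If $n\le2t+1$, then $\theta<2$, so $\alpha=\beta$ as required. Since $c_{t-1}-\delta=2b_{t-1}-b_t$, we have $\beta\le c_{t-1}$, with equality exactly when $n=3t-1$.

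For $k\le t-4$, let row $k$ begin with $(0,-d_{k+2},d_{k+2})$. Let rows $t-3$ and $t-2$ be
\[
(b_{t-1}-1,\ b_{t-2}-1)\qquad\text{and}\qquad(d_t).
\]
Then add $\beta$ at the position $(k,t-3-k)$ for each $k$ with $2\le k\le t-5$ and $k\equiv n\pmod2$. These positions have level $t-2$ and lie in even columns. Finally, if $n$ is even, set $x_{0,t-3}=x_{1,t-3}=\beta$. If $n$ is odd, so that $t\ge8$, set
\[
\begin{pmatrix}x_{0,t-4}&x_{0,t-3}\\x_{1,t-4}&x_{1,t-3}\end{pmatrix}=\frac\beta3\begin{pmatrix}1&-1\\2&1\end{pmatrix}.
\]

\begin{lem}
This array satisfies \textup{(C1)--(C6)}, after a sufficiently small increase of $\beta$ if $\delta\ge0$ and $n<3t-1$.
\end{lem}

\begin{proof}
The inequality in (C3) for $k=t-2$ says that $\beta>\delta$, and this is the reason for the increase. By continuity, it is enough to check the other conditions at $\beta=\max(\delta,0)$.

\emph{Conditions \textup{(C1)--(C3)}.} We have $K_1=b_{t-2}-1-(b_{t-2}-n)=n-1$. For $l\ge2$, the sum $K_l$ is zero if $l$ is odd and non-negative if $l$ is even. For $k\le t-4$ we have $R_k\in\{0,\beta\}$, with $R_k=\beta$ when $n-k$ is even. Also $R_{t-3}>\beta$.

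\emph{Condition \textup{(C4)}.} Columns $0,1,2$ are as in Case 2. The only other requirements arise when $n$ is odd, and they are $\beta<3d_{t-2}$ and $\beta<\frac32d_{t-1}$. We may assume $\beta=(\theta-2)c_{t-2}$, where $2\le\theta\le\frac{4t-2}{t-1}\le\frac{30}7$. By log-concavity, $d_i\ge(1-1/\theta)c_i$ for $i\le t$, and $c_{t-1}\ge\sqrt\theta\,c_{t-2}$. So it suffices that
\[
\theta-2<3(1-1/\theta)\qquad\text{and}\qquad\theta-2<\tfrac32\sqrt\theta\,(1-1/\theta).
\]
The first inequality is $\theta^2-5\theta+3<0$, which holds on $[2,\frac{30}7]$. The second follows from the first if $\theta\ge4$, and from $\sqrt\theta\ge\theta/2$ if $\theta\le4$.

\emph{Condition \textup{(C5)}.} We have $y=-\beta/2$, and we may assume $\beta>0$. Since $\theta\le\frac{13}3$, we have $\beta=\frac{\theta-2}{\theta-1}d_t\le\frac7{10}d_t$. The formula $d_u=\binom{n+1}u\frac{n+1-2u}{n+1}$ shows that
\[
d_u\ge\frac{n+1-2u}{n+1-2t}\,d_t\qquad(t\le u\le n/2).
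\]
Hence $|y|<d_{t+1}$ for $n\ge2t+3$, and $|y|<d_{t+2}$ for $n\ge2t+6$. If $n=2t+2$, then $\theta\le\frac{15}7$, so $2|y|\le d_t/8<d_{t+1}$. If $n=2t+5$, then $\theta<4$, so $|y|<d_t/3\le d_{t+2}$.

\emph{Condition \textup{(C6)}.} We have $b_{t-1}\le\frac52b_{t-2}$ and $\beta\le c_{t-1}\le\frac7{10}b_{t-1}$. So $\beta\le\frac74b_{t-2}$.

For $j\le t-3$, \eqref{cap} covers every entry except $x_{0,t-4}=\beta/3$ for odd $n$, which has level $t-3$. In that case $b_{t-2}\le3b_{t-3}$, so $\beta/3+d_2\le\frac74b_{t-3}+d_2<2b_{t-3}$.

Let $j=t-2$. For column $0$ we need $b_{t-1}\le\Phi_{t-2}$. If $n\le3t-4$, then $b_{t-1}\le2b_{t-2}$. Otherwise
\[
\frac{\Phi_{t-2}}{b_{t-2}}\ge\frac{(t-3)(t+3)}{2t+1}\ge\frac83>\frac52.
\]
Differences in column $1$ and in row $t-4$ are less than $b_{t-2}$. By \eqref{third}, all other differences are at most $\beta+\frac23b_{t-2}$. This is small enough if $\beta=0$. If $\beta>0$, then $n\ge2t+2$, and
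\[
\frac{\Phi_{t-2}}{b_{t-2}}\ge\frac{8(t-3)}{t+6}\ge\frac{32}{13}>\frac74+\frac23.
\]

Finally, column $0$ lies in $[0,b_{t-1}]$. All other entries have absolute value less than $b_{t-1}$, because $\beta+d_{t-3}\le c_{t-1}+c_{t-3}<b_{t-1}$. This settles $j=t-1$. It also gives $\max|x_{k,l}|+\varepsilon|y|\le b_{t-1}+\beta<b_{t-1}+d_t=b_t$.
\end{proof}

\subsection{The remaining cases}

\begin{proof}[Proof of Proposition~\ref{exist} and Theorem~\ref{main}]
Cases 1--3 and Lemma~\ref{criterion} leave the pairs with $t\le5$ and $2t\le n\le3t$, and those with $t=6$ and $n\in\{12,13,15,17\}$. For $t\ge3$ and $(n,t)\ne(8,3)$, Table~\ref{small} gives an array that satisfies Lemma~\ref{criterion}.

For $(n,t)=(8,3)$, take
\[
W=12p_8+21p_7p_1+\tfrac{27}2p_6p_1^2+\tfrac{21}2p_6p_2-4p_4^2+2p_4p_2^2.
\]
Its values on $[7,1]$, $[6,2]$, $[5,3]$ are $-7$, $-20$, $-28$, as required. By the character table of $\sym(8)$, its other negative values are the following, so $W$ is strict.
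\[
\begin{array}{c|ccccccccc}
\lambda&[5,1^3]&[4^2]&[4,2,1^2]&[3^2,2]&[3^2,1^2]&[3,1^5]&[2^4]&[2^2,1^4]&[2,1^6]\\\hline
-W_\lambda&6&4&29&8&24&14&12&1&6\\
f^\lambda&35&14&90&42&56&21&14&20&7
\end{array}
\]

For $t=1$ and $n\in\{2,3\}$, the weighting $(n-1)p_n$ is strict. For $t=2$ and $n\in\{4,5,6\}$, take $W=(n-1)p_n+d_2p_{n-1}p_1$. By \eqref{MN} it is feasible, and for $n=6$ only $[2,2,1,1]$ is tight.

This proves the proposition, and Theorem~\ref{main} follows from Lemma~\ref{ratio}.
\end{proof}

\section{Proof of Theorem~\ref{unique}}\label{equality}

Let $\F$ be $t$-setwise intersecting of size $t!(n-t)!$, with characteristic vector $v$. We will determine which transpositions lead from a member of $\F$ to another member. A related count, the sensitivity of $v$, is used for the pointwise problem in \cite{CDFL}.

Fix $\sigma\in\F$ and put $\gamma_\lambda=b_tv_\lambda(\sigma)/f^\lambda$, so that $\gamma_{[n]}=1$. Let $N_\rho$ be the number of $\pi\in C_\rho$ with $\sigma\pi\in\F$. Then
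\begin{equation}\label{count}
N_\rho=(A_\rho v)(\sigma)=\frac{|C_\rho|}{b_t}\sum_\lambda\gamma_\lambda\chi^\lambda(\rho).
\end{equation}
This vanishes on derangement classes. Hence
\begin{equation}\label{orth}
\sum_\lambda\gamma_\lambda Z_\lambda=0\qquad\text{for every weighting }Z.
\end{equation}

\begin{lem}\label{module}
If $(n,t)\notin\{(4,2),(5,2)\}$, then $v\in\bigoplus_{\lambda\in\Lambda}V_\lambda$.
\end{lem}

\begin{proof}
By Proposition~\ref{exist} and Lemma~\ref{ratio}, we need only show that $v_\mu=0$ for $(n,t)=(6,2)$ and $\mu=[2,2,1,1]$. Fix $\sigma\in\F$ and write $\gamma=\gamma_\mu$. Applying \eqref{orth} to $p_6$ and $p_5p_1$ gives $\gamma_{[5,1]}=1$ and $\gamma_{[4,2]}=1-\gamma$. Then \eqref{count} gives
\[
N_{(2,2,2)}=3-6\gamma,\qquad N_{(2,1^4)}=7-6\gamma,\qquad N_{(4,1,1)}=6+12\gamma.
\]
The first number is non-negative. So the graph on $\{1,\dots,6\}$ whose edges are the pairs $\{i,j\}$ with $\sigma(i\,j)\in\F$ has at least four edges.

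Suppose that $\pi$ is a $4$-cycle with $\sigma\pi\in\F$. No edge $\{i,j\}$ joins a fixed point of $\pi$ to a moved point, since $(i\,j)\pi$ would then be a $5$-cycle, which is a derangement. So the pair of fixed points of $\pi$ is a union of components of the graph. A graph on six vertices with two different such pairs has at most three edges. Hence all these $4$-cycles have the same support, and $N_{(4,1,1)}\le6$.

Thus $\gamma\le0$, that is, $v_\mu(\sigma)\le0$. This holds for every $\sigma\in\F$, so $\|v_\mu\|^2=\sum_{\sigma\in\F}v_\mu(\sigma)\le0$.
\end{proof}

\begin{lem}\label{local}
Suppose that $v\in\bigoplus_{\lambda\in\Lambda}V_\lambda$. For each $\sigma\in\F$ there is a partition $P_\sigma$ of $\{1,\dots,n\}$ into two blocks, of sizes $t$ and $n-t$, such that $\sigma(i\,j)\in\F$ if and only if $i$ and $j$ lie in the same block.
\end{lem}

\begin{proof}
Let $1\le u\le t$. By (R1), the weighting $p_{n-u+1}h_{u-1}$ has value $1$ on $[n]$, value $-1$ on $[n-u,u]$, and value $0$ on the rest of $\Lambda$. So \eqref{orth} gives $\gamma_\lambda=1$ for all $\lambda\in\Lambda$. By \eqref{count}, $N_\rho/|C_\rho|$ is therefore the proportion of $t$-sets fixed by a permutation of type $\rho$.

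In particular, the number of transpositions $(i\,j)$ with $\sigma(i\,j)\notin\F$ is
\[
\binom n2\cdot\frac{2\binom{n-2}{t-1}}{b_t}=t(n-t).
\]
Also $N_{(n-t,t)}>0$, so $\sigma\tau\in\F$ for some $\tau$ of type $(n-t,t)$. Let $P_\sigma$ consist of the two orbits of $\tau$. If $i$ and $j$ lie in different orbits, then $(i\,j)\tau$ is an $n$-cycle, so $\sigma(i\,j)\notin\F$. There are $t(n-t)$ such transpositions, so there are no others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Lemmas~\ref{module} and~\ref{local} apply. By the branching rule, the restriction to $\sym(3)$ of a representation with at most two rows does not contain the sign representation. Hence, for every $\sigma$ and all distinct $i,j,k$,
\begin{equation}\label{triple}
\sum_{\pi\in\sym(\{i,j,k\})}\operatorname{sgn}(\pi)\,v(\sigma\pi)=0.
\end{equation}

Let $\sigma\in\F$, let $i\ne j$ lie in a block $B$ of $P_\sigma$, and put $\sigma'=\sigma(i\,j)\in\F$. We claim that $P_{\sigma'}=P_\sigma$. Clearly $\sigma'(i\,j)\in\F$. Now take $k\ne i,j$.

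If $k\in B$, then $\sigma\pi\in\F$ for all three odd $\pi$ in \eqref{triple}, and hence for all three even $\pi$. So $\sigma'(i\,k)\in\F$. If $k\notin B$, then $\sigma\pi\in\F$ for exactly one odd $\pi$. It therefore holds for exactly one even $\pi$, which must be the identity. So $\sigma'(i\,k)\notin\F$. Thus $B$ is the block of $P_{\sigma'}$ that contains $i$, which proves the claim.

Let $S$ be a block of $P_\sigma$ of size $t$. The transpositions within the blocks generate the stabilizer $H$ of $S$. Applying the claim repeatedly gives $\sigma H\subseteq\F$. Since $|H|=|\F|$, we conclude that $\F=\sigma H=\{\tau:\tau(S)=\sigma(S)\}$.
\end{proof}

\section{Further work}

Our weightings involve both even and odd classes, so they do not directly give a bound for the alternating group. That group is treated for $3\le t\le5$ in \cite{BMR}.

\begin{prob}
Determine all $(n,t)$ for which every $t$-setwise intersecting family in $\alt(n)$ has size at most $t!(n-t)!/2$.
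\end{prob}

We have proved nothing new about pointwise intersection. By \cite{KKLS}, the following problem from \cite{MR} remains open for only finitely many pairs $(n,t)$.

\begin{prob}
Show that a $t$-pointwise intersecting family in $\sym(n)$ has size at most $(n-t)!$ for every $n\ge2t+1$.
\end{prob}

\appendix
\section{Arrays for the small cases}

Table~\ref{small} lists rows $0,1,\dots,t-2$ of each array, with trailing zeros omitted. The conditions of Lemma~\ref{criterion} are verified by substitution. For (C6), the values of $(\Phi_3,\Phi_4)$ at $n=11,12,13,14,15,17$ are
\[
(231,550),\quad(320,891),\quad(429,1365),\quad(560,2002),\quad(715,2835),\quad(1105,5236).
\]
The values of $\Phi_5$ at $n=12,13,15,17$ are $1408$, $2574$, $7007$, $15912$.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|r|r|l|}\hline
$t$&$n$&$\alpha$&$\beta$&rows of $x$\\\hline
3&6&5&5&$(9),\ (5)$\\
3&7&9&9&$(11,-3),\ (14)$\\
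3&9&8&27&$(27),\ (48)$\\\hline
4&8&14&14&$(20),\ (21,-7),\ (14)$\\
4&9&20&20&$(21,-6),\ (42,-6),\ (42)$\\
4&10&29&29&$(35),\ (55,-20),\ (90)$\\
4&11&$-16$&120&$(69,25),\ (111,1),\ (165)$\\
4&12&53&53&$(59,5),\ (107,-47),\ (275)$\\\hline
5&10&29&29&$(35),\ (55,-20),\ (90),\ (42)$\\
5&11&63&63&$(44),\ (87,-23),\ (135,-30),\ (132)$\\
5&12&11&133&$(94,40),\ (114,-40),\ (275),\ (297)$\\
5&13&183&183&$(65),\ (128,-80,124),\ (338,-91),\ (572)$\\
5&14&12&715&$(177,100,440),\ (173,-100),\ (638,1),\ (1001)$\\
5&15&14&1000&$(290,200),\ (350,0,640),\ (710,-200),\ (1638)$\\\hline
6&12&53&53&$(59,5),\ (107,-47),\ (316,41),\ (256,-41),\ (132)$\\
6&13&183&183&$(65),\ (128,-80,124),\ (338,-91),\ (572),\ (429)$\\
6&15&14&1002&$(290,200),\ (350,0,640),\ (710,-200),\ (1638),\ (2002)$\\
6&17&16&4368&$(1119,1000,1500),\ (1044,500,3000),\ (199,-1501),\ (3809,1),\ (6188)$\\\hline
\end{tabular}
\medskip
\caption{Arrays satisfying Lemma~\ref{criterion}.}\label{small}
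\end{table}

\end{document}
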